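\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\vp}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Zippin's Embedding Theorem with a prescribed quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space with separable dual, let $1<p\le\infty$, and let $C_p$ be Johnson's $\ell_p$-sum of finite dimensional spaces. We show that $X$ is a subspace of a space $W$ with a shrinking basis such that $W/X$ is isomorphic to $C_p$ and $W$ is uniformly homeomorphic to $X\oplus C_p$. For $p<\infty$, every iterated dual of $W$ has the same Szlenk index as the corresponding dual of $X$. A quotient of finite cotype cannot be achieved in general, even for reflexive $X$.
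\end{abstract}

\keywords{Embedding into Banach spaces with bases, Szlenk index, uniform homeomorphism}
\subjclass[2020]{46B03, 46B15, 46B28, 46B80}
\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

A Banach space with separable dual may fail the approximation property. Zippin proved in 1988 that this defect can be repaired by enlarging the space.

\begin{thm}\label{T:1.1}\cite{Z}
If $X^*$ is separable, then $X$ is isomorphic to a subspace of a space with a shrinking basis.
\end{thm}

Much of the later work asks how small the enlargement can be. Schlumprecht gave the optimal answer in terms of the Szlenk index $\Sz$, and combined it with a theorem of Johnson and Zheng \cite{JZ}.

\begin{thm}\label{T:1.2}\cite[Main Theorem]{S}
If $X^*$ is separable, then $X$ has a superspace $W$ with a shrinking basis and with $\Sz(W)=\Sz(X)$. For reflexive $X$, the space $W$ is reflexive and $\Sz(W^*)=\Sz(X^*)$. The basis is unconditional if $X$ has the $w^*$-Unconditional Tree Property, that is, if every normalized $w^*$-null tree in $X^*$ has an unconditional branch.
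\end{thm}

Since then Kurka \cite{Ku} has proved an isometric version of Theorem \ref{T:1.1} with a monotone basis (see also \cite{Ba}). Causey \cite{Ca1,Ca2} has shown that summability and power type of the Szlenk index can be retained. These results transfer particular invariants from $X$ to $W$, but they do not say what has been added to $X$.

For spaces with good approximation properties there is a complete answer, which goes back to Johnson \cite{J} (see also \cite{JRZ,C}). Let $C_p$ be the $\ell_p$-sum, or the $c_0$-sum if $p=\infty$, of a sequence which is dense in the class of finite dimensional spaces. If $X^*$ is separable and has the bounded approximation property, then $X\oplus C_p$ has a shrinking basis for $1<p\le\infty$. We show that this remains true for every $X$ with separable dual, provided the direct sum is twisted. The twist can be chosen so that it does not change the uniform structure. Below, $X^{(k)}$ denotes the $k$-th dual of $X$.

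\begin{mthm}
Let $X$ be an infinite dimensional Banach space with separable dual and let $1<p\le\infty$. Then $X$ is a subspace of a space $W$ with a shrinking basis, with the following properties.
\begin{enumerate}
\item[a)] $W/X$ is isomorphic to $C_p$.
\item[b)] $W$ is uniformly homeomorphic to $X\oplus C_p$.
\item[c)] $\Sz(W)=\Sz(X)$. If $p<\infty$, then $W^{**}/W$ is isomorphic to $X^{**}/X$, and $\Sz(W^{(k)})=\Sz(X^{(k)})$ for all $k\in\N$.
\item[d)] If $X$ has the $w^*$-Unconditional Tree Property, then the identity of $W$ has an unconditional finite dimensional expansion.
\end{enumerate}
\end{mthm}

In (d) we mean that there are finite rank operators $A_m$ on $W$ such that $w=\sum A_mw$ unconditionally for each $w\in W$. This is weaker than the unconditional basis of Theorem \ref{T:1.2}, but an unconditional basis is incompatible with (a) in general (Proposition \ref{P:6.2}).

Part (c) contains the assertions of Theorem \ref{T:1.2} on reflexivity and Szlenk indices, and extends them to all duals of all $X$. By (a), every three space property shared by $X$ and $C_p$ passes to $W$. To our knowledge it was not known that $W/X$ can be made reflexive. An earlier embedding theorem which controls the quotient is that of Bourgain and Pisier \cite{BP}, where the quotient has the Schur property.

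The closest predecessors of (b) are due to Kalton. He proved in \cite{K1} that spaces with separable dual are \emph{approximable}: their identity is a pointwise limit of equi-uniformly continuous maps with relatively compact range. This makes them complemented in spaces which are uniformly homeomorphic to spaces with the bounded approximation property, although it does not identify the complement. In \cite{K2} he obtained results of the type of (b) for subspaces of $\ell_p$ and $c_0$. Our Lemma \ref{L:2.4} is the convexity argument of \cite{K1}. The final step of our proof of (b) is Ribe's gluing method \cite{R}, in the form developed in \cite{K1,K2}.

We deduce the Main Theorem from two results on \emph{asymptotically invariant} subspaces (Definition \ref{D:2.3}). Every subspace of a space with a shrinking basis is of this kind. Theorem \ref{T:1.1}, and for (d) the theorem of \cite{JZ}, are used only to provide such an ambient space.

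\begin{thmA}
Let $X$ be an asymptotically invariant subspace of a space $V$ with a basis, and let $1<p\le\infty$. Then $X$ is a subspace of a space $W$ with a basis, with the following properties.
\begin{enumerate}
\item[a)] $W/X$ is isomorphic to $C_p$.
\item[b)] There are uniformly equivalent norms $\|\cdot\|_m$ on $W$ such that $(W,\|\cdot\|_m)$ converges to $X\oplus C_p$ in the Kadets distance.
\item[c)] If the basis of $V$ is shrinking, so is that of $W$. If it is unconditional, the identity of $W$ has an unconditional finite dimensional expansion.
\end{enumerate}
\end{thmA}

\begin{thmB}
The space $W$ constructed for Theorem A is uniformly homeomorphic to $X\oplus C_p$.
\end{thmB}

Theorems A and B also apply to every separable dual space $X$, by Lemma \ref{L:2.4}.

It is natural to ask for a Hilbert space in place of $C_p$. This is impossible, even for superreflexive $X$.

\begin{thmC}
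For each $2<r\le\infty$ there is a separable reflexive space $X_r$, superreflexive if $r<\infty$, with the following property. If $W$ contains $X_r$ and has the approximation property, then $W/X_r$ does not have cotype $q$ for any $q<r$.
\end{thmC}

By the Maurey--Pisier theorem \cite{MP}, every Banach space is then finitely representable in $W/X_\infty$, just as it is in $C_p$.

Section \ref{S:2} contains the facts on $C_p$ and on asymptotically invariant subspaces which we need. In Section \ref{S:3} we construct $W$ by pulling back $V\to V/X$ along a compact operator, and prove Theorem A. The Szlenk indices are computed in Section \ref{S:4}. Section \ref{S:5} contains the proof of Theorem B, and completes the proof of the Main Theorem. In Section \ref{S:6} we prove Theorem C and rule out several other strengthenings.

\section{Johnson's spaces and asymptotically invariant subspaces}\label{S:2}

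Banach spaces are real and subspaces are closed. Finite direct sums carry the sum norm, and \emph{homogeneous} means positively homogeneous. We fix $1<p\le\infty$. We write $(\sum H_k)_p$ and $\ell_p(N)$ for $\ell_p$-sums, which are understood as $c_0$-sums if $p=\infty$. The \emph{Kadets distance} of two Banach spaces is the infimum of the Hausdorff distance between their unit balls, taken over all linear isometric embeddings into a common Banach space \cite{KO}.

Fix nonzero finite dimensional spaces $E_n$ with the following property: for each nonzero finite dimensional $E$ and each $\vp>0$, infinitely many $E_n$ are $(1+\vp)$-isomorphic to $E$. Put $C_p=(\sum E_n)_p$.

\begin{lem}\label{L:2.1}
If $E$ and $H_k$, $k\in\N$, are finite dimensional, then $(\sum H_k)_p\oplus C_p$ and $\ell_p(E\oplus C_p)$ are $4$-isomorphic to $C_p$.
\end{lem}

\begin{proof}
Up to a factor $2$ in the norm, both spaces are $\ell_p$-sums of sequences with the density property of $(E_n)$. A back and forth argument matches two such sequences bijectively so that corresponding terms are $2$-isomorphic.
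\end{proof}

The next lemma is known (see \cite{J,JRZ,C}). We include the short proof.

\begin{lem}\label{L:2.2}
Let $(U_m)$ be finite rank operators on a Banach space $Y$ which converge strongly to the identity and satisfy $U_lU_m=U_mU_l=U_m$ for $l>m$. Then $Y\oplus C_p$ has a basis. It has a shrinking basis if the functionals fixed by all but finitely many $U_m^*$ are dense in $Y^*$.
\end{lem}

\begin{proof}
Put $K_m=(U_m-U_m^2)Y$ and $Z=Y\oplus(\sum K_m)_p$. Define $\pi_m$ on $Z$ by
$$\pi_m(y,h)=\big(u,(h_1,\dots,h_{m-1},u-U_mu,0,\dots)\big),\qquad\text{where }u=U_my+h_m.$$
Since $U_mu+(u-U_mu)=u$, this is a finite rank projection. For $l>m$ we have $U_lu=u$ and $U_mK_l=\{0\}$, which gives $\pi_l\pi_m=\pi_m\pi_l=\pi_m$. Also $\pi_m\to I$ strongly. Hence the $\pi_m$ determine a finite dimensional decomposition (FDD) of $Z$.

If $U_m^*y^*=y^*$, then $y^*$ vanishes on $K_m$. So $\pi_m^*$ fixes $(y^*,h^*)$ whenever $h^*$ is supported below $m$. Under the additional hypothesis the FDD is therefore shrinking.

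Thus $Z\oplus C_p$ has an FDD $(B_m)$, shrinking under that hypothesis. By \cite[Corollary 4.12]{JRZ} there are finite dimensional spaces $B_m'$ such that $B_m\oplus B_m'$ has a basis whose constant is bounded independently of $m$. The concatenation of these bases is a basis of $Z\oplus C_p\oplus(\sum B'_m)_p$, and it is shrinking if $(B_m)$ is. This space is isomorphic to $Y\oplus C_p$ by Lemma \ref{L:2.1}.
\end{proof}

\begin{defin}\label{D:2.3}
Let $V$ have a basis with partial sum projections $(P_n)$, let $X$ be a subspace, and let $Q:V\to V/X$ be the quotient map. We call $X$ \emph{asymptotically invariant} if for all $\vp>0$ and $N\in\N$ there is $T\in\conv\{P_n:n\ge N\}$ with $\|QT|_X\|<\vp$.
\end{defin}

\begin{lem}\label{L:2.4}
Every subspace of a space with a shrinking basis is asymptotically invariant. Every separable dual space is isomorphic to an asymptotically invariant subspace of a space with a basis.
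\end{lem}

\begin{proof}
Suppose that the basis of $V$ is shrinking, and put $A_n=QP_n|_X$. For $y^*\in(V/X)^*=X^\perp$ we have $A_n^*y^*=(P_n^*y^*)|_X\to0$ in norm. Consider the functions $(x^{**},y^*)\mapsto x^{**}(A_n^*y^*)$ on the $w^*$-compact set $B_{X^{**}}\times B_{X^\perp}$. They are continuous, since $A_n$ has finite rank. They are also uniformly bounded and tend to $0$ pointwise, so they form a weakly null sequence in the space of continuous functions. On their linear span the supremum norm is the operator norm. Mazur's theorem now gives the first claim.

By \cite{DFJP}, a space with separable dual is isomorphic to $V/N$, where $V$ has a shrinking basis. Its dual is isomorphic to the subspace $N^\perp$ of $V^*$, and $V^*$ has a basis with projections $P_n^*$. The operator $N^\perp\to V^*/N^\perp$ induced by $T^*$ is the adjoint of the operator $N\to V/N$ induced by $T$. So the second claim follows from the first.
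\end{proof}

Asymptotic invariance, like being shrinking or unconditional, is unaffected by renorming $V$. An equivalent norm on a subspace extends to an equivalent norm on $V$, so we may always take the embeddings to be isometric.

\section{Construction of $W$ and proof of Theorem A}\label{S:3}

In this section $X$ is an asymptotically invariant subspace of $V$, and $P_n$ and $Q$ are as in Definition \ref{D:2.3}. Put $b=\sup\|P_n\|$, $\delta_m=4^{-m}$, $n_0=1$ and $F_0=\{0\}$.

We choose recursively integers $n_m>n_{m-1}$, operators $T_m\in\conv\{P_n:n_{m-1}\le n\le n_m\}$, and finite dimensional spaces $F_m$ with $F_{m-1}+P_{n_m}V\subset F_m\subset V$. We require that
\begin{equation}\label{E:3.1}
\|QT_mx\|\le\delta_m^2\|x\|\quad(x\in X),\qquad \|T_mf-f\|\le\delta_m^2\|f\|\quad(f\in F_{m-1}).
\end{equation}
We also require that on the subspace $G_m=Q(P_{n_m}V)$ of $V/X$ there is a continuous homogeneous map $\sigma_m:G_m\to F_m$ with
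\begin{equation}\label{E:3.2}
Q\sigma_m(g)=g\quad\text{and}\quad\|\sigma_m(g)\|\le2\|g\|.
\end{equation}

Condition \eqref{E:3.1} can be met because $X$ is asymptotically invariant and $P_n\to I$ uniformly on the unit ball of $F_{m-1}$. For \eqref{E:3.2}, take finitely many elements of $G_m$ of norm less than $3/2$ whose convex hull contains $B_{G_m}$. Lift them to elements of $V$ of norm less than $3/2$, and include these in $F_m$. Then apply the Bartle--Graves theorem to the restriction of $Q$ to their span.

Note that $G_m\subset G_{m+1}$, and that $T_lT_m=T_mT_l=T_m$ for $l>m$. Let $G=(\sum G_m)_p$, and for $g\in G$ put
$$Sg=\sum_m\delta_mg_m\in V/X,\qquad\sigma(g)=\sum_m\delta_m\sigma_m(g_m)\in V.$$
Then $S$ is a bounded linear operator and $Q\sigma=S$. The map $\sigma$ is homogeneous and $\|\sigma(g)\|\le\frac23\|g\|$. It is uniformly continuous on bounded sets, because each summand is and the series converges uniformly there. We define
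\begin{equation}\label{E:3.3}
Y=\{(v,g)\in V\oplus G:Qv=Sg\}\qquad\text{and}\qquad W=Y\oplus C_p,
\end{equation}
and identify $x\in X$ with $(x,0)\in Y$.

For $y=(v,g)\in Y$ put
\begin{align*}
\rho_m(y)&=\delta_m^{-1}\Big(QT_mv-\sum_{k<m}\delta_kg_k\Big)\in G_m,\\
U_my&=\big(T_mv,(g_1,\dots,g_{m-1},\rho_m(y),0,\dots)\big).
\end{align*}
Thus $U_my$ is the unique element of $Y$ whose $V$-coordinate is $T_mv$ and whose $G_k$-coordinate is $g_k$ for $k<m$ and $0$ for $k>m$.

\begin{lem}\label{L:3.1}
The operators $U_m$ have finite rank, $\|U_m\|\le5b$, $U_m\to I$ strongly, and $U_lU_m=U_mU_l=U_m$ for $l>m$. Moreover:
\begin{enumerate}
\item If the basis of $V$ is shrinking, the functionals fixed by all but finitely many $U_m^*$ are dense in $Y^*$.
\item If it is unconditional, then $y=\sum_m(U_m-U_{m-1})y$ unconditionally for all $y\in Y$, where $U_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
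Let $y=(v,g)\in Y$. Then $x=v-\sigma(g)$ lies in $X$, and $\|x\|\le\|y\|$. Substituting $v=x+\sigma(g)$ gives
$$\delta_m\rho_m(y)=QT_mx+\sum_{k<m}\delta_kQ(T_m-I)\sigma_k(g_k)+\sum_{k\ge m}\delta_kQT_m\sigma_k(g_k).$$
By \eqref{E:3.1} and \eqref{E:3.2},
$$\|\rho_m(y)\|\le2\delta_m\|y\|+2b\sum_{j\ge0}4^{-j}\|g_{m+j}\|.$$
Hence
\begin{equation}\label{E:3.4}
(\rho_m(y))_m\in G\quad\text{and}\quad\|(\rho_m(y))_m\|\le4b\|y\|.
\end{equation}
This gives $\|U_m\|\le5b$. It also gives $\rho_m(y)\to0$, and so $U_my\to y$. For $l>m$, both $U_lU_my$ and $U_mU_ly$ have the coordinates which characterize $U_my$.

(1) Every element of $Y^*$ is the restriction of some $(v^*,g^*)\in V^*\oplus G^*$. The pairs in which $v^*$ and $g^*$ are finitely supported are dense. The restriction of such a pair is fixed by $U_m^*$ for large $m$.

(2) Let $\vp_m=\pm1$, and consider $\sum_{m\le n}\vp_m(U_m-U_{m-1})y$. Its $V$-coordinate is the image of $v$ under a diagonal operator with entries in $[-1,1]$. Its $G_k$-coordinate has norm at most $\|g_k\|+2\|\rho_k(y)\|$. By \eqref{E:3.4}, the operators $\sum_{m\le n}\vp_m(U_m-U_{m-1})$ are uniformly bounded. On the dense set $\bigcup_mU_mY$ the series has only finitely many nonzero terms, and the claim follows.
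\end{proof}

Next we move $W$ close to $X\oplus C_p$. The finite codimensional subspaces
$$Y_m=\{(v,g)\in Y:g_k=0\text{ for all }k<m\}$$
are close to direct sums for large $m$. The point is that the finite dimensional difference between $Y$ and $Y_m$ can be absorbed by $C_p$, with constants independent of $m$.

\begin{prop}\label{P:3.2}
There is a constant $C$, and for each $m$ there are an isomorphic embedding $\Theta_m:W\to V\oplus C_p$ and a homogeneous map $\tau_m:C_p\to V$, with the following properties.
\begin{enumerate}
\item $C^{-1}\|w\|\le\|\Theta_mw\|\le C\|w\|$ for $w\in W$.
\item $\tau_m$ is uniformly continuous on bounded sets, and $\|\tau_m(c)\|\le C\delta_m\|c\|$.
\item The map $\Psi_m(v,c)=(v-\tau_m(c),c)$ is a bijection from $\Theta_m(W)$ onto $X\oplus C_p$.
\item For $f_m=\Psi_m\Theta_m$ we have $f_{m+1}(w)-f_m(w)\in(X\cap F_{m+1})\oplus C_p$ for all $w\in W$.
\end{enumerate}
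\end{prop}

\begin{proof}
Fix $m$, and put $H=U_mY$ and $H'=H\cap Y_m$. We have $(I-U_m)Y\subset Y_m$ and $U_mY_m\subset Y_m$. Consequently the maps
\begin{align*}
Y\oplus H'&\to Y_m\oplus H,&(y,h')&\mapsto(y-U_my-h',\ U_my+h'),\\
Y_m\oplus H&\to Y\oplus H',&(y',h)&\mapsto(y'+h,\ h-U_m(y'+h))
\end{align*}
are well defined. They are inverse to each other, and their norms are bounded in terms of $b$.

Let $G^{(m)}=(\sum_{k\ge m}G_k)_p$. Using Lemma \ref{L:2.1} in the first and last steps, let $\Theta_m$ be the composition
\begin{align*}
W=Y\oplus C_p&\to Y\oplus H'\oplus C_p\to Y_m\oplus H\oplus C_p\\
&\subset V\oplus\big(G^{(m)}\oplus H\oplus C_p\big)\to V\oplus C_p.
\end{align*}
The first step is the identity on $Y$ and the last is the identity on $V$. Then (1) holds.

Let $\gamma:C_p\to G^{(m)}$ be the first component of the inverse of the isomorphism $G^{(m)}\oplus H\oplus C_p\to C_p$ just used. Put $\tau_m=\sigma\circ\gamma$. Property (2) follows from $\|\sigma(g)\|\le3\delta_m\|g\|$ for $g\in G^{(m)}$. The range of $\Theta_m$ consists of the pairs $(v,c)$ with $Qv=S\gamma(c)$, that is, with $v-\tau_m(c)\in X$. This is (3).

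Finally, let $w=((v,g),c)$. The $X$-coordinate of $f_m(w)$ is $v'-\sigma(g')$, where $(v',g')=(I-U_m)(v,g)-h'$ for some $h'\in H'$. Here $v'-v\in T_mV\subset F_m$, and $g'_k=g_k$ for $k>m$. So this coordinate differs from $v-\sigma(g)$ by an element of $F_m$. Since $v-\sigma(g)$ does not depend on $m$, we obtain (4).
\end{proof}

\begin{proof}[Proof of Theorem A]
The map $(v,g)\mapsto g$ takes $Y$ onto $G$ and has kernel $X$. Hence $W/X$ is isomorphic to $G\oplus C_p$, and so to $C_p$. Lemmas \ref{L:2.2} and \ref{L:3.1} provide the basis of $W$ and prove (c). For the unconditional expansion, add the coordinate projections of $C_p$ to the operators $U_m-U_{m-1}$.

For (b), put $\|w\|_m=\|\Theta_mw\|$. The maps $\Psi_m$ and $\Psi_m^{-1}$ move each point $z$ by at most $C\delta_m\|z\|$. So the unit balls of $\Theta_m(W)$ and $X\oplus C_p$ have Hausdorff distance at most $2C\delta_m$ in $V\oplus C_p$.
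\end{proof}

\section{The Szlenk indices of $W$ and of its duals}\label{S:4}

Since iterated duals need not be separable, we use the general definition of the index. For a $w^*$-compact set $K\subset Z^*$ and $\vp>0$, the set $K'_\vp$ is obtained by removing from $K$ all relatively $w^*$-open subsets of diameter at most $\vp$. We iterate this operation, taking intersections at limit ordinals. Then $\Sz(Z,\vp)$ is the first ordinal at which $B_{Z^*}$ is exhausted, or $\infty$ if there is none. Finally, $\Sz(Z)=\sup_{\vp>0}\Sz(Z,\vp)$.

We use the following standard facts; see \cite{Br}, in particular for the second.
\begin{itemize}
\item If $Z_1$ and $Z_2$ are $C$-isomorphic, then $\Sz(Z_1,C\vp)\le\Sz(Z_2,\vp)$.
\item $\Sz(Z_1\oplus Z_2)=\max\{\Sz(Z_1),\Sz(Z_2)\}$.
\item $\Sz(Z)\ge\omega$ if $Z$ is infinite dimensional. Equality holds if $Z$ is a $c_0$-sum or an $\ell_q$-sum, $1<q<\infty$, of finite dimensional spaces.
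\end{itemize}

The behavior of the Kadets distance under duality was studied in \cite{KO}. For our purpose a direct argument suffices.

\begin{lem}\label{L:4.1}
If the Kadets distance between $Z_1$ and $Z_2$ is less than $\eta$, then
$$\Sz(Z_1^{(k)},2\vp+4\eta)\le\Sz(Z_2^{(k)},\vp)\qquad\text{for all $\vp>0$ and $k\ge0$.}$$
\end{lem}

\begin{proof}
Call $Z_1$ and $Z_2$ \emph{related} if there are sets $R\subset B_{Z_1}\times B_{Z_2}$ and $R'\subset B_{Z_1^*}\times B_{Z_2^*}$, each projecting onto both of its factors, such that
$$|a_1(z_1)-a_2(z_2)|\le\eta\qquad\text{for }(z_1,z_2)\in R\text{ and }(a_1,a_2)\in R'.$$
The given spaces are related. Indeed, embed them into a space $E$ so that their unit balls have Hausdorff distance less than $\eta$. Let $R$ consist of the pairs with $\|z_1-z_2\|\le\eta$, and let $R'$ consist of the pairs of restrictions of elements of $B_{E^*}$.

If two spaces are related, then so are their duals. To see this, use $R'$ together with the $w^*$-closure of $R$ in the biduals, which projects onto both unit balls by Goldstine's theorem and compactness. It therefore suffices to treat related spaces and $k=0$.

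We may assume that $R'$ is $w^*$-compact. For $(a_1,a_2)$ and $(a_1',a_2')$ in $R'$ we have
$$\|a_1-a_1'\|\le\|a_2-a_2'\|+2\eta.$$
Let $K_\alpha$ be the $\alpha$-th derivative of $B_{Z_1^*}$ for the parameter $2\vp+4\eta$. Let $L_\alpha$ be the $\alpha$-th derivative of $B_{Z_2^*}$ for the parameter $\vp$. We claim that for each $a\in K_\alpha$ there is $a'\in L_\alpha$ with $(a,a')\in R'$. This implies the lemma.

The claim is clear for $\alpha=0$, and it passes to limit ordinals by compactness. Suppose that it holds for $\alpha$, and let $a\in K_{\alpha+1}$. There is a net $(a_i)$ in $K_\alpha$ which $w^*$-converges to $a$ and satisfies $\|a_i-a\|>\vp+2\eta$. Choose $a_i'\in L_\alpha$ with $(a_i,a_i')\in R'$, and pass to a subnet along which $a_i'$ has a $w^*$-limit $a'$. Then $(a,a')\in R'$ and $\|a_i'-a'\|>\vp$. Hence $a'\in L_{\alpha+1}$.
\end{proof}

\begin{cor}\label{C:4.2}
Let $W$ be as in Theorem A. There is a constant $C$ such that, for all $\vp>0$ and $k\ge0$,
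$$\Sz(W^{(k)},C\vp)\le\Sz\big((X\oplus C_p)^{(k)},\vp\big),\qquad \Sz\big((X\oplus C_p)^{(k)},C\vp\big)\le\Sz(W^{(k)},\vp).$$
If $X$ is infinite dimensional, then $\Sz(W)=\Sz(X)$. If moreover $p<\infty$, then $\Sz(W^{(k)})=\Sz(X^{(k)})$ for all $k$.
\end{cor}

\begin{proof}
Given $\vp$, apply Lemma \ref{L:4.1} in both directions to $(W,\|\cdot\|_m)$ and $X\oplus C_p$, with $\eta=\vp/4$ and $m$ large. The norms $\|\cdot\|_m$ are uniformly equivalent to the norm of $W$, so the inequalities follow. Hence $\Sz(W^{(k)})=\max\{\Sz(X^{(k)}),\Sz(C_p^{(k)})\}$. The second term equals $\omega$ if $k=0$ or $p<\infty$.
\end{proof}

\section{Isotopies of homogeneous maps and proof of Theorem B}\label{S:5}

The bijections $f_m$ of Proposition \ref{P:3.2} are Lipschitz up to an error of order $4^{-m}$ on the unit ball. We want to use $f_m$ on the sphere of radius $2^m$. For this we must join $f_m$ to $f_{m+1}$ by a path of bijections of the same quality, whose length is bounded independently of $m$.

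\begin{defin}\label{D:5.1}
Let $0<\eta\le1\le L$. A family $(h_t)_{t\in[0,1]}$ of homogeneous maps from $Z_1$ to $Z_2$ is \emph{$(L,\eta)$-regular} if $(t,z)\mapsto h_t(z)$ is uniformly continuous on $[0,1]\times B_{Z_1}$ and
\begin{equation}\label{E:5.1}
\|h_t(z)-h_s(z')\|\le L\Big(\|z-z'\|+(\eta+|t-s|)\max\{\|z\|,\|z'\|\}\Big)
\end{equation}
for all $s,t,z,z'$. It is an \emph{$(L,\eta)$-isotopy} if, in addition, each $h_t$ is bijective and $(h_t^{-1})$ is $(L,\eta)$-regular. A single map is an \emph{$(L,\eta)$-equivalence} if the corresponding constant family is an $(L,\eta)$-isotopy.
\end{defin}

Inequality \eqref{E:5.1} implies $\|h_t(z)\|\le2L\|z\|$. It follows that the composition of an $(L,\eta)$-regular family with an $(L',\eta)$-regular family is $(3LL',\eta)$-regular. Likewise, sums, finite direct sums and concatenations of regular families are regular, with the same $\eta$ and with a constant depending only on the given constants. A bounded family of linear operators which is Lipschitz in $t$ is regular for every $\eta$.

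In the next two lemmas, $h\sim h'$ means that $h$ and $h'$ are the endpoints of an $(L',\eta)$-isotopy, where $L'$ depends only on $L$. The first lemma is a nonlinear form of the rotation argument used to contract linear groups \cite{M}.

\begin{lem}\label{L:5.2}
If $u:N\to N$ is an $(L,\eta)$-equivalence, then $u\oplus I\oplus I\oplus\cdots\sim I$ on $\ell_p(N)$.
\end{lem}

\begin{proof}
First we check that a map which acts on each coordinate of $\ell_p(N)$ as one of $u$, $u^{-1}$ or $I$ is a $(2L,\eta)$-equivalence. Estimate \eqref{E:5.1} follows from Minkowski's inequality. By homogeneity and uniform continuity, for each $\vp>0$ there is $K$ such that
$$\|u^{\pm1}(n)-u^{\pm1}(n')\|\le K\|n-n'\|+\vp(\|n\|+\|n'\|).$$
This inequality also passes to $\ell_p$-sums, and it yields uniform continuity on the unit ball.

Let $r_t$ be the rotation of $N\oplus N$ through the angle $\pi t/2$. The family
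$$(u\oplus I)\,r_t\,(u^{-1}\oplus I)\,r_{-t},\qquad t\in[0,1],$$
joins $I$ to $u\oplus u^{-1}$. Apply it to the pairs of coordinates $(1,2),(3,4),\dots$ simultaneously. The result is a composition of linear isotopies and maps of the type just considered. Hence
$$I\sim u\oplus u^{-1}\oplus u\oplus u^{-1}\oplus\cdots.$$
Now keep $u$ on the first coordinate, and do the same on the pairs $(2,3),(4,5),\dots$ with $u^{-1}$ in place of $u$. This joins $u\oplus I\oplus I\oplus\cdots$ to the same alternating sum.
\end{proof}

\begin{lem}\label{L:5.3}
Let $a:Z\to Z$ be an $(L,\eta)$-equivalence. Suppose that $N$ is a subspace of $Z$ with $a(z)-z\in N$ for all $z\in Z$. Then $a\oplus I\sim I$ on $Z\oplus\ell_p(N)$.
\end{lem}

\begin{proof}
We also have $a^{-1}(z)-z\in N$ for all $z$. So $u(n)=-a(-n)$ is an $(L,\eta)$-equivalence of $N$. On $Z\oplus N$ define
$$b_t(z,n)=\big(z,\ a(tz+n)-tz\big),\qquad R_t(z,n)=(z+tn,\,-n).$$
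The inverse of $b_t$ is given by the same formula with $a^{-1}$ in place of $a$, and $R_t$ is a linear involution. Hence $(R_tb_tR_t)$ is an isotopy. Its endpoints are
$$R_0b_0R_0=I\oplus u\qquad\text{and}\qquad R_1b_1R_1:(z,n)\mapsto\big(a(z),\ n+z-a(z)\big).$$
The second endpoint is joined to $a\oplus I$ by the maps
$$(z,n)\mapsto\big(a(z),\ n+t(z-a(z))\big),$$
whose inverses are $(z,n)\mapsto\big(a^{-1}(z),\ n+t(z-a^{-1}(z))\big)$.

Thus $a\oplus I\sim I\oplus u$ on $Z\oplus N$. Regard $N$ as the first coordinate of $\ell_p(N)$ and apply Lemma \ref{L:5.2}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $f_m=\Psi_m\Theta_m$ and $f_m^{-1}(x,c)=\Theta_m^{-1}(x+\tau_m(c),c)$. By Proposition \ref{P:3.2} (1)--(3), the map $f_m:W\to X\oplus C_p$ is an $(L_0,4^{-m})$-equivalence, with $L_0$ independent of $m$. So $a=f_{m+1}f_m^{-1}$ is a $(3L_0^2,4^{-m})$-equivalence of $X\oplus C_p$.

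By Proposition \ref{P:3.2} (4), the map $a$ satisfies the hypothesis of Lemma \ref{L:5.3} with $N=(X\cap F_{m+1})\oplus C_p$. By Lemma \ref{L:2.1}, the space $\ell_p(N)$ is $4$-isomorphic to $C_p$. We transfer the isotopy of Lemma \ref{L:5.3} by this isomorphism and compose it with $f_m\oplus I$. Doing so for every $m$, we obtain homogeneous bijections
$$h_t:W\oplus C_p\to X\oplus C_p\oplus C_p,\qquad t\ge1,$$
such that $h_m=f_m\oplus I$ and $(h_{m+t})_{t\in[0,1]}$ is an $(L,4^{-m})$-isotopy. Here $L$ is independent of $m$.

Put $t(z)=\max\{1,\log_2\|z\|\}$ and $A(z)=h_{t(z)}(z)$. The map $A$ is uniformly continuous on bounded sets. If $m\ge1$ and both $\|z\|$ and $\|z'\|$ lie in $[2^m,2^{m+1}]$, then $|t(z)-t(z')|\le2^{1-m}\|z-z'\|$. So \eqref{E:5.1} gives
$$\|A(z)-A(z')\|\le5L\|z-z'\|+2^{1-m}L.$$
For points in adjacent shells, insert a point of the segment $[z,z']$ lying on the common sphere. Since $2^{1-m}L\to0$, it follows that $A$ is uniformly continuous on the whole space.

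Finally let $\Phi(0)=0$ and $\Phi(z)=\|z\|A(z)/\|A(z)\|$ for $z\ne0$. Since $\|A(z)\|\ge\|z\|/(2L)$, we have
$$\|\Phi(z)-\Phi(z')\|\le\|z-z'\|+4L\|A(z)-A(z')\|.$$
So $\Phi$ is uniformly continuous. It preserves norms. By homogeneity it is bijective, and its inverse is obtained by the same construction from the maps $h_t^{-1}$. Thus $\Phi$ is a uniform homeomorphism. As $W=Y\oplus C_p$ and $C_p\oplus C_p$ is isomorphic to $C_p$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{T:1.1} we may assume that $X$ is a subspace of a space $V$ with a shrinking basis. If $X$ has the $w^*$-Unconditional Tree Property, we may take this basis to be unconditional as well, by \cite{JZ} or Theorem \ref{T:1.2}. By Lemma \ref{L:2.4}, Theorems A and B apply. They give the shrinking basis, and parts (a), (b) and (d). Corollary \ref{C:4.2} gives the Szlenk indices.

If $p<\infty$, then $W/X$ is reflexive, so $W^{**}=W+X^{\perp\perp}$. Since $W\cap X^{\perp\perp}=X$, the canonical map $X^{**}/X\to W^{**}/W$ is an isomorphism.
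\end{proof}

\section{Limitations of the Main Theorem}\label{S:6}

The spaces in Theorem C are variants of Szankowski's subspaces without the approximation property \cite{Sz}. We use his vectors and traces, but with blocks of subexponential size. This allows the traces to be extended to any superspace for which the quotient has small cotype.

\begin{proof}[Proof of Theorem C]
\emph{Step 1: the space.}
Let $\Delta_n=\{0,1\}^n$ for $n\ge200$. To a word $k\in\Delta_n$ assign a \emph{type} in $\{1,\dots,12\}$ which encodes $n\bmod3$ and the last two letters of $k$. The \emph{window} of $k$ is the set of positions $j\le\sqrt n$ which are congruent to its type modulo $12$. The \emph{block} of $k$ consists of the words in $\Delta_n$ which agree with $k$ outside its window.

The blocks partition $\Delta_n$. With $m_n=2^{\sqrt n/12}$, each block $A\subset\Delta_n$ satisfies $m_n/2\le|A|\le2m_n$. Let
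$$V=\Big(\sum_{n\ge200}\Big(\sum_{A\subset\Delta_n}\ell_2(A)\Big)_{\ell_r}\Big)_{\ell_2},$$
where $A$ runs through the blocks. Denote the unit vectors by $e_k$ and the coordinate functionals by $e_k^*$. The space $V$ is reflexive, and it is superreflexive if $r<\infty$.

Let $X=X_r$ be the closed linear span of the vectors
$$z_t=e_{t0}-e_{t1}+e_{t00}+e_{t01}+e_{t10}+e_{t11},\qquad t\in\Delta_n,\ n\ge200.$$
Each of the two families $u_t^*=\frac12(e_{t0}^*-e_{t1}^*)$ and $v_t^*=\frac14\sum_{a,b}e^*_{tab}$ is biorthogonal to $(z_t)$. Hence $u_t^*=v_t^*$ on $X$.

Below, $C$ denotes constants which do not depend on $n$. For all signs $\vp_t$,
\begin{equation}\label{E:6.1}
\Big\|\sum_{t\in\Delta_n}\vp_tz_t\Big\|\le Cm_n^{1/2}2^{n/r}.
\end{equation}
For $k=sab\in\Delta_{n+2}$, with $s\in\Delta_n$, put $y_k=(-1)^bz_{sa}-z_s$. We claim that for every block $A\subset\Delta_{n+2}$ and all signs,
\begin{equation}\label{E:6.2}
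\Big\|\sum_{k\in A}\vp_ky_k\Big\|\le18|A|^{1/r}.
\end{equation}

All words in $A$ end with the same letters $ab$. The coefficient of $e_{sab}$ in $y_{sab}$ vanishes. Thus $y_{sab}=\sum_wc_we_{sw}$, where $w$ runs through nine words of length $1$, $2$ or $3$, all different from $ab$, and $|c_w|\le2$. Neither these words nor the coefficients depend on $s$.

Fix $w$. The words $sw$ with $sab\in A$ differ from each other only in the window of $A$. Their type is not that of $A$, so their windows are disjoint from the window of $A$. They therefore lie in different blocks. Hence any signed sum of the vectors $e_{sw}$ has norm $|A|^{1/r}$, which proves \eqref{E:6.2}.

\emph{Step 2: the traces.}
Let $W$ contain $X$; after renorming $W$ we may assume that it does so isometrically. Let $Q:W\to W/X$ be the quotient map, and suppose that $W/X$ has cotype $q<r$.

For each block $A$ and each $\vp\in\{\pm1\}^A$, extend $\sum_{k\in A}\vp_ke_k^*|_X$ to a functional $w^*_{A,\vp}\in W^*$ of norm at most $|A|^{1/2}$. For $k\in A$ put $\tilde e_k^*=\E\,\vp_kw^*_{A,\vp}$, the average being taken over $\vp$. Then $\tilde e_k^*$ extends $e_k^*|_X$, and $\|\tilde e_k^*\|\le|A|^{1/2}$.

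Define $\tilde u_t^*$ and $\tilde v_t^*$ from the $\tilde e_k^*$ by the formulas for $u_t^*$ and $v_t^*$. For $t\in\Delta_n$ they have norm at most $Cm_n^{1/2}$, and their difference vanishes on $X$. For an operator $T:X\to W$ put
$$\beta_n(T)=2^{-n}\sum_{t\in\Delta_n}\tilde u_t^*(Tz_t),\qquad\gamma_n(T)=2^{-n}\sum_{t\in\Delta_n}\tilde v_t^*(Tz_t).$$
Then
$$\beta_{n+1}(T)-\gamma_n(T)=2^{-n-2}\sum_{k\in\Delta_{n+2}}\tilde e_k^*(Ty_k)=2^{-n-2}\sum_{A\subset\Delta_{n+2}}\E\,w^*_{A,\vp}\Big(T\sum_{k\in A}\vp_ky_k\Big).$$
Therefore
\begin{equation}\label{E:6.3}
|\beta_{n+1}(T)-\gamma_n(T)|\le\max_{A,\vp}\Big\|T\Big(|A|^{-1/2}\sum_{k\in A}\vp_ky_k\Big)\Big\|.
\end{equation}
By H\"older's inequality and the cotype assumption,
\begin{equation}\label{E:6.4}
\begin{split}
|\gamma_n(T)-\beta_n(T)|&\le Cm_n^{1/2}2^{-n}\sum_{t\in\Delta_n}\|QTz_t\|\\
&\le Cm_n^{1/2}2^{-n/q}\max_\vp\Big\|T\sum_{t\in\Delta_n}\vp_tz_t\Big\|.
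\end{split}
\end{equation}

By \eqref{E:6.1}--\eqref{E:6.4} there are finite sets $K_n\subset X$, independent of $T$, such that
$$|\beta_{n+1}(T)-\beta_n(T)|\le\max_{x\in K_n}\|Tx\|$$
and
$$\max_{x\in K_n}\|x\|\le\kappa_n:=C\big(m_n^{1/r-1/2}+m_n2^{-n(1/q-1/r)}\big).$$
We have $\sum\kappa_n<\infty$, because $r>2$ and $q<r$. Choose $\lambda_n\to\infty$ with $\sum\lambda_n\kappa_n<\infty$. The set
$$K=\{0\}\cup\{z_t:t\in\Delta_{200}\}\cup\bigcup_n(\lambda_n\kappa_n)^{-1}K_n$$
is compact. The limit $\beta(T)=\lim_n\beta_n(T)$ exists, is linear in $T$, and satisfies $|\beta(T)|\le C\sup_{x\in K}\|Tx\|$.

For the inclusion $J:X\to W$ we have $\beta(J)=1$. For $T=x^*\otimes w$, inequality \eqref{E:6.1} gives
$$|\beta_n(T)|\le Cm_n2^{-n(1-1/r)}\|x^*\|\|w\|\to0.$$
So $\beta$ vanishes on finite rank operators, and $J$ cannot be approximated by them uniformly on $K$. Hence $W$ fails the approximation property.
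\end{proof}

The summand $C_p$ in part (b) of the Main Theorem can neither be omitted nor replaced by $\ell_2$. The argument follows a pattern from \cite{JLS}.

\begin{prop}\label{P:6.1}
There is a separable superreflexive space $X$ such that neither $X$ nor $X\oplus\ell_2$ is uniformly homeomorphic to a space with the approximation property.
\end{prop}

\begin{proof}
A space $Z$ is \emph{asymptotically Hilbertian} if there is $K$ such that, for each $n$, all $n$-dimensional subspaces of some finite codimensional subspace $Z_n$ are $K$-isomorphic to $\ell_2^n$. This property passes to subspaces and to sums with Hilbert spaces.

Suppose that $Z$ is also reflexive, and let $\cU$ be a free ultrafilter on $\N$. The weak limit along $\cU$ projects the ultrapower $Z_\cU$ onto $Z$. Its kernel is contained in every $(Z_n)_\cU$, and so it is isomorphic to a Hilbert space. Thus $Z_\cU$ is the sum of $Z$ and a Hilbertian space. In particular $Z$ is superreflexive.

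By \cite{CGJ} there is a separable reflexive asymptotically Hilbertian space $X$ without the approximation property. Let $Z$ be $X$ or $X\oplus\ell_2$, and let $W$ be uniformly homeomorphic to $Z$. Since $Z$ is separable and superreflexive, each of $W$ and $Z$ is isomorphic to a complemented subspace of the ultrapower of the other \cite{HM}. So $W$ is reflexive and asymptotically Hilbertian. Therefore $Z$ is isomorphic to a complemented subspace of $W\oplus H$ for some Hilbert space $H$. Hence $W$ fails the approximation property.
\end{proof}

For $1<r<\infty$ the space $C_r$ is reflexive and has an unconditional FDD, so it has the $w^*$-Unconditional Tree Property. The next result therefore shows that one cannot ask for an unconditional basis in part (d).

\begin{prop}\label{P:6.2}
Let $1<p<r<\infty$. If $X=C_r$ is a subspace of a space $W$ with an unconditional basis, then $W/X$ is not isomorphic to $C_p$.
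\end{prop}

\begin{proof}
Suppose that it is, and let $Q$ be the quotient map. Renorm $W$ so that the basis is $1$-unconditional. Let $\cD$ be the set of diagonal operators on $W$ of norm at most $1$. Fix a finite dimensional space $F$, and uniformly bounded isomorphisms $A_j$ from $F$ onto distinct summands of $C_r$, with uniformly bounded inverses. The bounds can be taken independent of $F$. We claim that
$$\sup_{D\in\cD}\|QDA_jf\|\to0\qquad\text{for every }f\in F.$$

Otherwise $\|QD_jA_jf\|\ge\vp$ along a subsequence, with $D_j\in\cD$. Since $(A_jf)$ is weakly null, we may assume that it is asymptotically supported on disjoint intervals of coordinates. Let $D\in\cD$ agree with $D_j$ on the $j$-th interval. Then $(QDA_jf)$ is weakly null but not norm null in $W/X$. It therefore has a subsequence equivalent to the basis of $\ell_p$. This is impossible, since $(A_jf)$ is equivalent to the basis of $\ell_r$ and $r>p$.

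In the Banach lattice $W_\cU$, the maps $A_j$ induce an embedding $A:F\to X_\cU$ with complemented range in $X_\cU$. The constants are independent of $F$. Let $(f_i)$ be a basis of $F$, and suppose that $|w|\le\sum_i|Af_i|$. Then $w$ is represented by a sequence of the form $w_j=\sum_iD_{i,j}A_jf_i$ with $D_{i,j}\in\cD$. By the claim, $w\in X_\cU$.

So the closed ideal generated by $A(F)$ lies in $X_\cU$, and $A(F)$ is complemented in this ideal. Thus the identities of all finite dimensional spaces factor through Banach lattices with a uniform bound. This contradicts the theorem of Gordon and Lewis \cite{GL}.
\end{proof}

\begin{rem}
The uniform homeomorphism in part (b) cannot be made bi-Lipschitz if $X$ fails the bounded approximation property, because that property is a Lipschitz invariant \cite{GK}.

Nor does (b) hold for all separable spaces. In \cite{OA} a countable uniformly discrete metric space $M$ is constructed whose Lipschitz-free space $X$ fails the bounded approximation property. Suppose that $\Phi$ is a uniform homeomorphism from $X\oplus C_p$ onto a space with basis projections $P_n$, and that $\Phi(0)=0$. Let $\phi_n:X\to X$ be the first coordinate of $\Phi^{-1}P_n\Phi|_X$.

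The maps $\phi_n$ are equi-uniformly continuous on $X$, and hence equi-Lipschitz on $M\subset X$. They converge pointwise to the identity, and they send bounded sets to relatively compact sets. Multiply $\phi_n|_M$ by a $\frac1n$-Lipschitz function into $[0,1]$ which equals $1$ on $B(0,n)$ and $0$ outside $B(0,2n)$. Then change the nonzero values by at most $\frac1n$ to make the range finite. The resulting maps are still equi-Lipschitz, vanish at $0$, and converge pointwise to the inclusion of $M$. Their linear extensions would give $X$ the bounded approximation property.
\end{rem}

\begin{rem}
Theorem C shows that $C_p$ is optimal with respect to finite representability. We do not know whether there is a space $X$ with separable dual such that, for every superspace $W$ with a basis, $W/X$ contains uniformly \emph{complemented} copies of all finite dimensional spaces.
\end{rem}

\end{document}
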